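\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\gl}{\mathfrak{gl}_d}
\newcommand{\sld}{\mathfrak{sl}_d}
\newcommand{\Sym}{\mathrm{Sym}}
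\newcommand{\ad}{\mathrm{ad}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\title[Universal approximation with two frozen attention heads]{Mean-field controllability of self-attention and universal approximation with two frozen heads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draw two softmax self-attention heads on $\R^d$ at random and freeze them. We prove that the residual networks built from these two heads, with one scalar step size per layer, approximate uniformly every continuous function of a token and of its context. No perceptron is used, and one network serves for all sequence lengths. The input is completed by $d+2$ prompt tokens of fixed weight, which do not encode the target; without a prompt the statement is false.

The proof rests on an approximate controllability theorem in the space of probability measures, for a system with two scalar controls, under explicit algebraic conditions. That theorem also gives exact simultaneous controllability in strata for attention dynamics.
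\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{A motivating example}\label{s:motivation}
Throughout, $d\geq2$. A \emph{head} is a pair $(A,V)$ of real $d\times d$ matrices. Among tokens distributed according to a probability measure $\mu$, it gives to a token $x\in\R^d$ the velocity
\begin{equation}\label{e:att}
X_{A,V}(x,\mu)=\frac{\int e^{\la Ax,y\ra}\,Vy\,d\mu(y)}{\int e^{\la Ax,y\ra}\,d\mu(y)}=V\nabla\Lambda_\mu(Ax),
\qquad \Lambda_\mu(a)=\log\int e^{\la a,y\ra}d\mu(y).
\end{equation}
Fix two heads, with fields $X_1,X_2$, and process a sequence $x_1,\dots,x_n$ by layers
$$
x_i\longleftarrow x_i+u\,X_j\Bigl(x_i,\frac1n\sum_{k=1}^n\delta_{x_k}\Bigr).
$$
At each layer we choose only the index $j\in\{1,2\}$ and the number $u\in\R$. Which maps can be computed in this way?

Agrachev and Letrouit \cite{AL} proved that two generic permutation-equivariant vector fields interpolate all compatible finite sets of data. They noted that this covers neither the fields \eqref{e:att} nor approximation, and they asked for a version in infinite dimension. Marcotte and Bruna \cite{MB} have since obtained interpolation for two random heads. Approximation is a different problem, because one control must work for a continuum of inputs. If $n$ is unbounded, these inputs fill an infinite-dimensional space of measures, and no finite-dimensional rank condition is available.

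There is one evident obstruction. Since $X_{A,V}(x,\delta_x)=Vx$, every network acts linearly on constant sequences. To approximate all continuous maps, one must therefore add tokens to the input. For the same reason, these tokens must keep a positive share of the mass as $n\to\infty$. We show that $d+2$ such tokens are enough.

\subsection{Main results}\label{s:main}
A \emph{context} is a compactly supported probability measure on $\R^d$. We call a set of contexts compact if it is weakly compact and all the supports lie in one ball. A \emph{mean-field vector field} is a map $f(x,\mu)\in\R^d$ which is Lipschitz, for the Euclidean and $1$-Wasserstein distances, as long as $x$ and $\operatorname{supp}\mu$ stay in a bounded set. Its \emph{layers} are the maps
$$
(x,\mu)\longmapsto\bigl(x+uf(x,\mu),\ (\mathrm{Id}+uf(\cdot,\mu))_\#\mu\bigr),\qquad u\in\R.
$$
A \emph{network} over a family of fields is the first component $\Phi(x,\mu)$ of a finite composition of their layers. Both theorems below also hold, with the same proofs, when layers are replaced by flows.

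\begin{definition}[Regular heads]\label{d:regular}
A head $(A,V)$ is regular if:
\begin{enumerate}[(i)]
\item the eigenvalues $\lambda_1,\dots,\lambda_d$ of $V$, listed with multiplicity, satisfy no relation $\sum n_i\lambda_i=0$ with $n_i\in\mathbb Z$ and $0<\sum|n_i|\leq d+4$;
\item $A$ is invertible, and neither $A$ nor $AV$ is skew-symmetric.
\end{enumerate}
A pair of heads $(A_1,V_1),(A_2,V_2)$ is regular if $(A_1,V_1)$ is regular, $A_2\notin\R A_1$, and the matrix of $V_2$ in a complex eigenbasis of $V_1$ has no zero off-diagonal entry.
\end{definition}
These conditions hold on an open set of full measure. In particular they hold almost surely for matrices with independent Gaussian entries.

\begin{definition}[Rich contexts]\label{d:rich}
A context $\mu$ is rich if the matrices $\nabla^2\Lambda_\mu(a)$, $a\in\R^d$, span the space $\Sym$ of symmetric matrices.
\end{definition}
The matrix $\nabla^2\Lambda_\mu(a)$ is the covariance of the probability measure proportional to $e^{\la a,y\ra}d\mu(y)$. Among contexts supported in a given ball, richness is an open condition, and it is dense by Lemma \ref{l:rich}.

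An \emph{ensemble} is a compact set $\cD$ of pairs $(x,\mu)$ such that $\operatorname{supp}\mu\times\{\mu\}\subset\cD$ for each context $\mu$ which occurs in it. Our first result concerns one head with a bias $b$, together with the dilation $X_0(x,\mu)=x$:
\begin{equation}\label{e:system}
\dot x=u_0(t)\,x+u_1(t)\bigl(X_{A,V}(x,\mu_t)+b\bigr).
\end{equation}

\begin{theorem}\label{t:control}
Let $(A,V)$ be regular, and assume that $b,Vb,\dots,V^{d-1}b$ span $\R^d$. Let $\cD$ be an ensemble, let $f$ be a mean-field vector field, and let $\varphi_t\in C(\cD,\R^d)$, $0\leq t\leq1$, solve
$$
\partial_t\varphi_t(x,\mu)=f(\varphi_t(x,\mu),\mu_t),\qquad \mu_t=\varphi_t(\cdot,\mu)_\#\mu,\qquad\varphi_0(x,\mu)=x.
$$
If all the contexts $\mu_t$ are rich, then $\varphi_1$ is a uniform limit on $\cD$ of networks over $\{X_0,\,X_{A,V}+b\}$.
\end{theorem}

The second result answers the question of Section \ref{s:motivation}. It uses neither bias nor dilation. We denote by $\mathcal P(\Omega)$ the set of probability measures on $\Omega$, with the weak topology.

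\begin{theorem}\label{t:universal}
Let $d=d_1+d_2$ with $d_1,d_2\geq1$, let $\Omega\subset\R^{d_1}$ be compact, and let $X_1,X_2$ be the fields of a regular pair of heads. There exist $x_*,p_0,\dots,p_d,\sigma_0\in\R^d$ with the following property. Set $\iota(x)=x_*+(x,0)$, let $\pi(z)$ consist of the last $d_2$ coordinates of $z-x_*$, and set
$$
\mu^{\alpha,\rho}=\bigl(1-(d+2)\alpha\bigr)\,\iota_\#\mu+\alpha\bigl(\delta_{p_0}+\dots+\delta_{p_d}+\delta_{\rho\sigma_0}\bigr).
$$
Let $F:\Omega\times\mathcal P(\Omega)\to\R^{d_2}$ be continuous with $|F|\leq1$, let $I\subset(0,\frac1{d+2})$ be compact, and let $\varepsilon>0$. Then, for every sufficiently large $\rho$, some network $\Phi$ over $\{X_1,X_2\}$ satisfies
$$
\bigl|\pi\,\Phi\bigl(\iota(x),\mu^{\alpha,\rho}\bigr)-F(x,\mu)\bigr|<\varepsilon\qquad\text{for all }x\in\Omega,\ \mu\in\mathcal P(\Omega),\ \alpha\in I.
$$
\end{theorem}
The bound $|F|\leq1$ only fixes the scale of the output. The heads, the maps $\iota,\pi$ and the points $p_j,\sigma_0$ are chosen before $F$. The target affects the prompt only through the lower bound on $\rho$.

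\subsection{Applications}
Section \ref{s:applic} draws two consequences for finite sequences.
\begin{enumerate}[(i)]
\item \emph{Sequence-to-sequence maps} (Section \ref{s:seq}). Two random heads approximate every continuous permutation-equivariant map in the uniform norm, including on sequences with repeated tokens.
\item \emph{Control of particle systems} (Section \ref{s:particles}). System \eqref{e:system} is exactly and simultaneously controllable in strata, on an explicit set of point clouds which may have different sizes.
\end{enumerate}

\subsection{Open questions}
\begin{enumerate}
\item Our proofs give no bound on the depth or on the step sizes. How do these depend on $\varepsilon$ and on the regularity of $F$?
\item Can $\rho$ be fixed once and for all in Theorem \ref{t:universal}?
\item Does Theorem \ref{t:control} hold for all contexts which are not supported in a hyperplane?
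\item What remains true for heads of low rank, with causal masks, or with layer normalization?
\end{enumerate}

\subsection{Bibliography}
The closest work is \cite{MB}. For $d\geq3$, two Gaussian heads are shown there to interpolate exactly between batches of $N$ sequences of length $n\geq 2$, in an open set of full measure which depends on the heads. That result needs no prompt, but gives no information away from the finitely many inputs. It continues the study of generic controllability in \cite{lobry,AS20,AL}.

Universal approximation by Transformers was proved in \cite{yun} for fixed length, and in \cite{FHP} uniformly in the length. Theorem \ref{t:universal} treats the same targets, in the same norm, as the unmasked theorem of \cite{FHP}. Both papers use perceptrons and trainable attention matrices, as does the interpolation theorem for measures in \cite{GRR}. The networks of \cite{hu} have no perceptrons, but work at fixed length with trainable matrices and additional linear maps. In \cite{HL} the weights are random and the target is encoded in the prompt. For unnormalized linear attention, the Lie algebra generated by all heads is computed in \cite{GLZ}. Brackets of nonlocal vector fields are studied in \cite{BHPT}, and are used in \cite{GPS} to control finitely many observables.

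Several of our tools come from elsewhere. Lie extensions for continuous ensembles are developed in \cite{ABS}, and the Stone--Weierstrass theorem is a standard tool in that subject, see e.g. \cite{LZ}. Polynomial fields are generated from affine and quadratic ones in \cite{CLT,CT}. The search for a module inside a Lie algebra of vector fields is borrowed from Anders\'en--Lempert theory \cite{KK}, and the use of central polynomials to produce multipliers from Razmyslov \cite{raz}. The token $\rho\sigma_0$ imitates the attention sinks observed in \cite{xiao}.

\subsection{Organization of the paper}
Section \ref{s:applic} contains the applications. Section \ref{s:control} proves Theorem \ref{t:control}. The dilation splits attention into homogeneous fields whose coefficients are the cumulants of $\mu$. Their brackets produce translations of the whole cloud, by amounts which depend arbitrarily on its shape. These translations then serve to multiply fields by functions of $\mu$.

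Section \ref{s:universal} proves Theorem \ref{t:universal}. The distant token turns the second head into a translation, and the tokens $p_0,\dots,p_d$ allow us to recover the dilation.

\section{Applications}\label{s:applic}

\subsection{Sequence-to-sequence maps}\label{s:seq}
Append $n$ copies of each prompt token to a sequence of length $n$. Equivalently, append one copy and add $\log n$ to its attention score. Then $\alpha=1/(d+3)$ whatever $n$ is, so a single network from Theorem \ref{t:universal} works for all lengths. For a given length, no repetition is needed.

\begin{corollary}\label{c:seq}
In the setting of Theorem \ref{t:universal}, let $\Psi:\Omega^n\to(\R^{d_2})^n$ be continuous and permutation-equivariant, with $|\Psi_i|\leq1$. Then $\Psi$ is a uniform limit of maps of the following form: apply $\iota$ to each token, append $p_0,\dots,p_d,\rho\sigma_0$, apply a network over $\{X_1,X_2\}$, and apply $\pi$ to the first $n$ tokens.
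\end{corollary}
\begin{proof}
By equivariance, the formula $F(x_i,\frac1n\sum_k\delta_{x_k})=\Psi_i(x_1,\dots,x_n)$ defines a function on a compact subset of $\Omega\times\mathcal P(\Omega)$. It is continuous, because this subset is a quotient of $\Omega^n$. Extend it to a continuous map into the unit ball, and take $I=\{1/(n+d+2)\}$.
\end{proof}

\subsection{Particle systems}\label{s:particles}
We first give two classes of rich contexts.

\begin{lemma}\label{l:rich}
A context is rich in each of the following cases:
\begin{enumerate}[(a)]
\item its support is a finite set $\{x_i\}$ which spans $\R^d$ affinely, and the sums $x_i+x_j$, $i<j$, are distinct;
\item its support consists of the vertices of a $d$-simplex and of a compact subset of the interior of that simplex.
\end{enumerate}
\end{lemma}
\begin{proof}
By polarization, the matrices $ee^\top$ span $\Sym$ when $e$ runs over the edges of a $d$-simplex. In case (a), if $w_i$ are the weights, $\nabla^2\Lambda_\mu(a)$ is a positive multiple of
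$$\sum_{i<j}w_iw_j\,e^{\la a,x_i+x_j\ra}(x_i-x_j)(x_i-x_j)^\top,$$
and the exponentials are linearly independent. In case (b), choose $a$ so that $\la a,\cdot\ra$ is maximal on the simplex exactly along an edge $e$. Then $\nabla^2\Lambda_\mu(ta)$ tends to a positive multiple of $ee^\top$ as $t\to+\infty$.
\end{proof}

\begin{corollary}[Simultaneous controllability in strata]\label{c:strata}
Let $A,V,b$ be as in Theorem \ref{t:control}. For $s\in\{0,1\}$, let
$$\mu_h^s=\sum_{i=1}^{n_h}w_{h,i}\,\delta_{x^s_{h,i}},\qquad h=1,\dots,H,$$
be pairwise distinct rich contexts, where $\mu^s_h$ has $n_h\geq d+2$ distinct atoms. Then one piecewise constant control in \eqref{e:system} sends $x^0_{h,i}$ to $x^1_{h,i}$ for all $h$ and $i$.
\end{corollary}
The proof is given at the end of Section \ref{s:flows}.

\section{Proof of Theorem \ref{t:control}}\label{s:control}
In this section $(A,V)$ is regular. We fix a complex eigenbasis $\be_1,\dots,\be_d$ of $V$, with matrix units $E_{ij}$. For a vector $y$, we denote by $y_i$ its coordinates in this basis, and we set $z_j(y)=\la y,A\be_j\ra$, the scalar product being extended bilinearly. Real spaces are complexified whenever this basis is used.

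\subsection{A density statement}\label{s:density}
For a polynomial $P(y)$ with no term of degree less than $2$, we write
$$\kappa(P)=\kappa_\mu(P)=(P(\partial)\Lambda_\mu)(0).$$
These numbers are the cumulants of $\mu$. They are invariant under translations, and they determine $\mu$ up to translation. For $g\in GL_d(\R)$ we have $\kappa_{g\mu}(P)=\kappa_\mu(P\circ g)$, where $g\mu=g_\#\mu$. We apply $\kappa$ entrywise to vectors and matrices.

\begin{lemma}\label{l:cumulants}
Let $\mu$ be rich.
\begin{enumerate}[(i)]
\item The matrices $\kappa(p\,yy^\top)$, with $p$ homogeneous of positive degree, span $\Sym$.
\item If $\ell,\ell'$ are nonzero complex linear forms, then $\kappa(p\,\ell\,\ell'^2)\neq0$ for some homogeneous $p$.
\item $\Lambda_\mu$ is not a polynomial. There are $e\in\R^d\setminus\{0\}$ and a polynomial $p$ without constant term such that $\kappa(pP)=P(e)$ for every cubic form $P$.
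\end{enumerate}
\end{lemma}
\begin{proof}
The function $\Lambda=\Lambda_\mu$ is analytic. Each of its derivatives of positive order is bounded, since its values are means or cumulants of measures supported in a fixed ball. Richness says that $q(\partial)\Lambda\not\equiv0$ for every nonzero quadratic form $q$, real or complex.

If (i) fails, some such $q(\partial)\Lambda$ is constant. It is the divergence of a bounded field, so the constant is zero, a contradiction.

If (ii) fails, the bounded function $u=\ell(\partial)\Lambda$ satisfies $\ell'(\partial)^2u=0$. The operator $\ell'(\partial)\overline{\ell'}(\partial)$ is a Laplacian along a family of parallel lines or planes. On each of them $u$ is bounded and biharmonic, hence constant. Thus $(\ell\ell')(\partial)\Lambda=0$, again a contradiction.

Finally, a polynomial with bounded gradient is affine, so $\Lambda$ is not a polynomial. The support of its Fourier transform therefore contains a point $e\neq0$. If a cubic form $P$ satisfies $\kappa(pP)=0$ for all $p$ without constant term, then $P(\partial)\Lambda$ is constant, and so $P(e)=0$. Statement (iii) follows by linear duality.
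\end{proof}

Let $\cU_N$ be the set of contexts for which the matrices $\kappa(p\,yy^\top)$, with $p$ a monomial of degree between $1$ and $N$, span $\Sym$. Then $\cU_N=\{\Delta_N>0\}$, where $\Delta_N$ is the sum of the squares of the maximal minors of this family. Each $\cU_N$ is invariant under invertible affine maps. Every compact set of rich contexts lies in some $\cU_N$.

We shall use two kinds of \emph{states} $\omega$. Each comes with a base point $m=m(\omega)$ and an algebra $\cR$ of translation-invariant functions.
\begin{enumerate}[(A)]
\item $\omega=\mu\in\cU_N$. Here $m$ is the mean, and $\cR$ is generated by the functions $\kappa(P)$ and $1/\Delta_N$.
\item $\omega=(v_0,\dots,v_d)$, where $(v_j-v_0)_{j\geq1}$ ranges over an open subset of $(\R^d)^d$. Here $m=v_0$, and $\cR$ consists of the smooth functions of these differences.
\end{enumerate}
Case (B) is needed only in Section \ref{s:universal}. A \emph{shape} is a state modulo translations. In both cases $\cR$ separates shapes.

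Let $\fF$ be the space of fields $f(x,\omega)$ which are polynomial in $(m,x)$ with coefficients in $\cR$. It carries the topology of uniform convergence on compact sets. Each $f\in\fF$ defines a derivation $D_f$ of $\cR[m,x]$, which preserves $\cR[m]$, by
$$
D_fx=f,\qquad D_f\int h\,d\mu=\int\la\nabla h(y),f(y,\mu)\ra\,d\mu(y),\qquad D_fv_j=f(v_j,\omega).
$$
The bracket $[f,g]=D_fg-D_gf$ makes $\fF$ a Lie algebra, and
\begin{equation}\label{e:leibniz}
[hf,g]=h[f,g]-(D_gh)f,\qquad h\in\cR[m].
\end{equation}

Let $\cW=\bigoplus_k\cW_k$ be the Lie algebra of polynomial vector fields on $\R^d$, graded by degree. We call $f\in\fF$ \emph{rigid} if it does not depend on $x$. Rigid fields translate the state, so they annihilate $\cR$. They form a copy of $\cR\otimes\cW$, in the variable $m$, with an $\cR$-linear bracket. For a constant vector $c$, the field $\partial_cf=[c,f]$ is the derivative of $f$ under a common translation of $x$ and $\omega$.

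We set $\xi=x-m$. For $S\in\cR\otimes\gl$, the fields $Sx$ and $S\xi$ induce the same derivation $D_S$ of $\cR$. It depends $\cR$-linearly on $S$. Moreover $D_{Sx}m=Sm$.

In case (A), for $p$ homogeneous and $l+\deg p\geq1$, we set
$$
G_{p,l}=\frac1{l!}\,V\kappa\bigl(p(y)\,\la y,Ax\ra^l\,y\bigr).
$$
For small $\gamma\in\R$, formula \eqref{e:att} gives
\begin{equation}\label{e:taylor}
X_{A,V}(\gamma x,\gamma\mu)=\gamma\,Vm+\sum_{l\geq1}\gamma^{2l+1}G_{1,l},
\end{equation}
where $\gamma\mu$ is the image of $\mu$ under the dilation. Theorem \ref{t:control} will be deduced from the following statement.

\begin{theorem}\label{t:density}
In case {\rm(A)}, let $b$ be as in Theorem \ref{t:control}. A closed Lie subalgebra of $\fF$ which contains $b$, $Vm$ and all the fields $G_{1,l}$ is equal to $\fF$.
\end{theorem}

\subsection{Three elementary facts}
A field is called radial if it has the form $h(x)x$.

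\begin{lemma}\label{l:elementary}
\begin{enumerate}[(a)]
\item For $k\geq2$, a $\gl$-submodule of $\cW_k$ which contains a field with nonzero divergence contains all radial fields. If it also contains a non-radial field, it equals $\cW_k$. The algebra $\cW$ is generated by $\cW_0,\cW_1,\cW_2$.
\item The space $V\,\Sym\,A$ generates the Lie algebra $\gl$.
\item Let $L$ be a finite-dimensional space. Let $\mathfrak m\subset\cR\otimes L$ be a closed subspace whose values at each state fill $L$. If $\mathfrak m$ is stable under multiplication by a subalgebra of $\cR$ which separates shapes, then $\mathfrak m=\cR\otimes L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Pieri's rule, $\cW_k$ is the sum of two non-isomorphic irreducible modules, namely the divergence-free fields and the radial fields. This gives the first two assertions. The third follows by induction, since in standard coordinates $[x_2^k\partial_1,x_1^2\partial_1]=2x_1x_2^k\partial_1$ is neither radial nor divergence-free.

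(b) Set $C=AV$. The commutator of $VTA$ and $VT'A$ is $V(TCT'-T'CT)A$. For $T=uu^\top$ and $T'=ww^\top$, the middle factor has skew-symmetric part
$$\tfrac12\la u,(C+C^\top)w\ra\,(uw^\top-wu^\top).$$
Since $C+C^\top\neq0$, these matrices span all skew-symmetric matrices.

(c) Fix a compact set of shapes. By a partition of unity, every continuous $L$-valued function on it is a finite combination of elements of $\mathfrak m$ with continuous coefficients. Approximate these coefficients by the Stone--Weierstrass theorem.
\end{proof}

\subsection{Generating affine fields}\label{s:affine}
This subsection applies to both cases (A) and (B). Let $\fS\subset\fF$ be a closed Lie subalgebra which contains the constant fields and is stable under $\ad(Vm)$. Let $\mathcal G\subset\cR\otimes\cW_2$ be a family such that each $Q(x)$, $Q\in\mathcal G$, belongs to $\fS+\cR\otimes\R^d$. The derivatives $\partial_cQ$ are linear in $x$. We denote by $\cS\subset\cR\otimes\gl$ the real span of their matrices, so that $Sx\in\fS$ for all $S\in\cS$.

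Consider the Lie algebra of matrix-valued functions
$$\fl=\{B\in\cR\otimes\sld\mid Bm\in\fS\}.$$
It is stable under commutation with $V$, and $[Vm,Sx]=(SV-VS)m$. The numbers $\lambda_i-\lambda_j$, $i\neq j$, are distinct and nonzero. Therefore
\begin{equation}\label{e:roots}
S_{ij}E_{ij}\in\fl\qquad\text{for }S\in\cS,\ i\neq j.
\end{equation}
Let $\fc$ be the smallest ideal of $\cR$ which is stable under the derivations $D_S$, $S\in\cS$, and which contains
\begin{equation}\label{e:ideal}
\sum_kD_{S_k}\gamma_k\qquad\text{whenever}\qquad\sum_k\gamma_kS_k=0,\quad\gamma_k\in\cR,\ S_k\in\cS.
\end{equation}

\begin{proposition}\label{p:affine}
Assume that:
\begin{enumerate}[(i)]
\item at each state, the values of $\cS$ form the space $V\,\Sym\,A$;
\item for any two distinct shapes $\omega,\omega'$, some element of $\fl$ vanishes at $\omega$ and not at $\omega'$;
\item the functions of $\fc$ have no common zero.
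\end{enumerate}
Then $\fS$ contains $\cR\otimes\R^d$, the fields $Bm$ for $B\in\cR\otimes\gl$, and the fields $Bx$ for $B\in\gl$.
\end{proposition}
\begin{proof}
By (i), for each $i\neq j$ the functions $S_{ij}$, $S\in\cS$, have no common zero. Hence, by \eqref{e:roots}, the values of $\fl$ at each state fill $\sld$.

Let $\omega,\omega'$ be distinct shapes, and let $\fl_\omega$ be the ideal of elements of $\fl$ which vanish at $\omega$. By (ii) and the simplicity of $\sld$, its values at $\omega'$ fill $\sld$. Consider the associative algebra generated by the operators $\ad B$, $B\in\fl_\omega$. Its elements are $\mathrm{End}(\sld)$-valued functions which preserve $\fl$ and vanish at $\omega$. The adjoint representation is absolutely irreducible, so by Burnside's theorem they take every value at $\omega'$.

By \cite{formanek}, for each matrix size there is a noncommutative polynomial without constant term whose values on real matrices of that size are scalar, and not all zero. Substituting elements of our algebra, we find $\gamma\in\cR$ with $\gamma\fl\subset\fl$ and $\gamma(\omega)=0\neq\gamma(\omega')$. Lemma \ref{l:elementary}(c) now gives $\fl=\cR\otimes\sld$. Since $[c,Bm]=Bc$, we also get $\cR\otimes\R^d\subset\fS$. In particular $Q(x)\in\fS$ for $Q\in\mathcal G$.

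Let $\gamma\in\cR$ and $S=\partial_cQ$. By \eqref{e:leibniz},
$$[\gamma c,Q(x)]=\gamma Sx-(D_{Q(x)}\gamma)\,c.$$
We expand
\begin{equation}\label{e:expand}
Q(x)=Q(m)+\sum_im_i\,(\partial_{\be_i}Q)\,\xi+Q(\xi).
\end{equation}
It follows that $D_{Q(x)}\gamma$ is the sum of $\sum_im_iD_{\partial_{\be_i}Q}\gamma$ and of an element of $\cR$. So the rigid field $(D_{Q(x)}\gamma)c$ is affine in $m$, and its linear part has trace $D_S\gamma$. Removing the rigid fields already obtained, we find
\begin{equation}\label{e:twisted}
\gamma Sx-\tfrac1d(D_S\gamma)\,m\in\fS\qquad\text{for }\gamma\in\cR,\ S\in\cS.
\end{equation}

The set $\{h\in\cR\mid\cR\,h\,m\subset\fS\}$ is a closed ideal. It contains the functions \eqref{e:ideal}, by \eqref{e:twisted}. It is stable under $D_S$ for $S\in\cS$, because
$$\gamma\,(D_Sh)\,m=[Sx,\gamma hm]-(D_S\gamma)\,h\,m.$$
Thus it contains $\fc$, and it equals $\cR$ by (iii) and Lemma \ref{l:elementary}(c). This gives all the fields $Bm$.

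Now \eqref{e:twisted} shows that $\gamma Sx\in\fS$. By (i) and Lemma \ref{l:elementary}(c), we have $Bx\in\fS$ for every $B\in V\,\Sym\,A$. We conclude by Lemma \ref{l:elementary}(b).
\end{proof}

\subsection{Proof of Theorem \ref{t:density}}
Let $\fS$ be the given subalgebra. Since $[c,Vm]=Vc$, the assumption on $b$ shows that $\fS$ contains all constant fields. Moreover $\partial_cG_{p,l}=G_{p\la y,Ac\ra,l-1}$ and $A$ is invertible. Hence $\fS$ contains every $G_{p,l}$.

We apply Proposition \ref{p:affine} to the family of all $G_{p,2}$. The space $\cS$ is spanned by the matrices
$$S_p=V\kappa(p\,yy^\top)A,\qquad\deg p\geq1.$$
Condition (i) is the definition of $\cU_N$. More precisely, since $\Delta_N$ is invertible in $\cR$, these matrices generate the free $\cR$-module $\cR\otimes V\,\Sym\,A$.

\smallskip\noindent\emph{Step 1: condition (ii).}
Every field is a sum of rigid terms $\gamma\,m^\beta\be_i$, with $\gamma\in\cR$, and of terms $m^\beta w$, with $w$ translation-invariant and $D_wm=0$. These are eigenvectors of $\ad(Vm)$, with eigenvalues $\beta\cdot\lambda-\lambda_i$ and $\beta\cdot\lambda$ respectively. The eigencomponents of an element of $\fS$ belong to $\fS$.

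Let $i\neq j$. Take the component of $G_{p,0}$ with eigenvalue $-\lambda_j$, and that of $G_{p',2}$ with eigenvalue $2\lambda_j-\lambda_i$. Only exponents with $|\beta|\leq2$ occur, so Definition \ref{d:regular}(i) gives
$$\kappa(p\,y_j)\,\be_j\in\fS,\qquad\kappa(p'y_iz_j^2)\,m_j^2\,\be_i\in\fS.$$
Subtract a constant field from the first one and take the bracket. For every constant $t$, we obtain
$$\bigl(\kappa(p\,y_j)-t\bigr)\,\kappa(p'y_iz_j^2)\,E_{ij}\in\fl.$$
Given $\mu,\mu'$ of different shapes, choose $p,j$ so that $\kappa(p\,y_j)$ distinguishes them, and let $t$ be its value at $\mu$. Choose any $i\neq j$. By Lemma \ref{l:cumulants}(ii), choose $p'$ so that the second factor is nonzero at $\mu'$. The real or the imaginary part of the resulting element proves (ii).

\smallskip\noindent\emph{Step 2: condition (iii).}
Suppose that $\fc$ vanishes at $\mu$. This ideal is stable under $D_B$ for $B\in V\,\Sym\,A$, hence for all $B\in\gl$ by Lemma \ref{l:elementary}(b). For $h\in\fc$, the analytic function $g\mapsto h(g\mu)$ is therefore flat at the identity. So $\fc$ vanishes at $g\mu$ for all $g\in GL_d^+(\R)$.

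Let $J_{rs}$ be the standard matrix units. Working in standard coordinates, set $\tau_p=\sum_{r,s}D_{J_{rs}}(S_p)_{rs}$. Differentiating a relation $\sum\gamma_pS_p=0$ gives
$$\sum\gamma_p\tau_p=-\sum D_{S_p}\gamma_p\in\fc.$$
Since the $S_p$ generate a free module, every linear relation among their values at $\mu$ extends to a relation over $\cR$. Consequently $\tau_p(\mu)$ is a fixed linear function of $S_p(\mu)$.

On the other hand, $D_B\kappa(P)=\kappa(\la By,\nabla P\ra)$. Hence
$$
\tau_p=\kappa\Bigl(\sum_{r,s}y_s\,\partial_r\bigl(p\,(Vy)_r(A^\top y)_s\bigr)\Bigr)=\kappa(\la Y,\nabla p\ra)+\kappa(q_0\,p),\qquad Y(y)=\la Ay,y\ra\,Vy,
$$
where the quadratic form $q_0$ does not depend on $p$. So there is a quadratic form $q$ such that
\begin{equation}\label{e:volume}
\kappa_\mu(\la Y,\nabla p\ra)=\kappa_\mu(q\,p)\qquad\text{for all homogeneous $p$ of positive degree}.
\end{equation}

The cubic fields which satisfy \eqref{e:volume} for some $q$ form a vector space. By the same argument at $g\mu$, it contains $g^{-1}Y(g\,\cdot)$ for all $g\in GL_d^+(\R)$. Returning to the eigenbasis, write $\la Ay,y\ra=\sum_{i\leq j}a_{ij}y_iy_j$. Then
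$$\operatorname{div}Y=\sum_{i\leq j}a_{ij}(\lambda_i+\lambda_j+\operatorname{tr}V)\,y_iy_j\neq0$$
by Definition \ref{d:regular}. By Lemma \ref{l:elementary}(a), our vector space contains all radial cubic fields.

Euler's identity now yields a linear map $T$ on quadratic forms such that $\kappa_\mu\bigl(p\,(kq-Tq)\bigr)=0$ for all quadratic forms $q$ and all homogeneous $p$ of degree $k\geq1$. For large $k$, the map $k-T$ is invertible. So all cumulants of large order vanish, contrary to Lemma \ref{l:cumulants}(iii).

The conclusions of Proposition \ref{p:affine} therefore hold.

\smallskip\noindent\emph{Step 3: all rigid fields.}
For $Q=G_{p,2}$, let $Z$ be the sum of the first two terms in \eqref{e:expand}. It is the component of $Q(x)$ with eigenvalue $1$ for $\ad(m)$, so $Z\in\fS$. For $\gamma\in\cR$, the function $\ell(m)=D_Z\gamma$ is linear in $m$. For $B\in\gl$, the field $Z'=[Bm,Z]$ satisfies $[m,Z']=Z'$ and $D_{Z'}\gamma=\ell(Bm)$. By \eqref{e:leibniz},
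\begin{equation}\label{e:rigidquad}
[\gamma m,Z']-[\gamma Bm,Z]=\ell(m)\,Bm-\ell(Bm)\,m\in\fS.
\end{equation}

Fix $\mu$, with covariance $\Sigma$. Since $\mu$ is rich, $\Sigma$ is invertible. We have $D_S\Sigma=S\Sigma+\Sigma S^\top$. This cannot vanish for all $S\in V\,\Sym\,A$, because its kernel has dimension $d(d-1)/2$. We may thus choose $p$, and an entry $\gamma$ of the covariance, so that $\ell\neq0$ at $\mu$. Take $Bm=\ell'(m)c$, where $\ell(c)=0$ at $\mu$ and $\ell'(c)=1$. At $\mu$, the field \eqref{e:rigidquad} is then $\ell(m)\ell'(m)c$. It is neither radial nor divergence-free.

The homogeneous quadratic rigid fields $h\in\fS$ form an $\cR$-module, since $[\gamma m,h]=\gamma h$. Their values at $\mu$ form a $\gl$-submodule of $\cW_2$. By Lemma \ref{l:elementary}(a) and (c), the module is $\cR\otimes\cW_2$, and $\fS$ contains all rigid fields.

\smallskip\noindent\emph{Step 4: all fields.}
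Let $\fM=\{f\in\fF\mid\cR[m]f\subset\fS\}$. This is a closed $\cR[m]$-module, and it is an ideal of $\fS$ by \eqref{e:leibniz}. It contains the constant fields by Step 3. Hence it contains $G_{p,2}$ for $\deg p\geq1$.

Fix $\mu$. Let $L\subset\cW_2$ be the space of values at $\mu$ of those $Q\in\cR\otimes\cW_2$ for which $Q(x)\in\fM$. For such a $Q$, consider the analytic map $g\mapsto g^{-1}Q(g\,\cdot\,,g\mu)$ on $GL_d^+(\R)$. Its derivatives at the identity are values of iterated brackets of $Q(x)$ with fields $Bx$, so they lie in $L$. Hence the map takes its values in $L$.

Let $p,e$ be given by Lemma \ref{l:cumulants}(iii). For a given $g$, apply the preceding remark to $Q=2G_{p\circ g^{-1},2}$, extended linearly in the polynomial. We obtain
$$
\la w,x\ra^2\,v\in L,\qquad v=g^{-1}Vge,\quad w=g^\top A^\top ge.
$$
Choose $g$ so that $e'=ge$ is not an eigenvector of $V$, and so that $\la Ae',e'\ra\neq0$ and $\la AVe',e'\ra\neq0$. Then
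$$v\notin\R e,\qquad\la w,e\ra\neq0,\qquad\la w,v\ra\neq0.$$
Replacing $g$ by $gh$, where $he=e$, replaces $(v,w)$ by $(h^{-1}v,h^\top w)$.

The stabilizer of $e$ acts transitively on the open set of pairs of lines $(\R v,\R w)$ with these three properties. Indeed, normalize $\la w,e\ra=\la w,v\ra=1$, complete $v-e$ to a basis of $w^\perp$, and add $e$; in the resulting basis, all pairs have the same coordinates. The identity component of the stabilizer therefore has open orbits. So $L$ contains $\la w,x\ra^2v$ for an open set of pairs $(v,w)$, and $L=\cW_2$.

By Lemma \ref{l:elementary}(c), $\fM$ contains all homogeneous quadratic fields in $x$. Taking brackets with constant fields and using Lemma \ref{l:elementary}(a), we see that it contains all polynomial fields in $x$. Hence $\fM=\fF$. \qed

\subsection{From brackets to networks}\label{s:flows}
Let $\cO$ be an open subset of a Banach space, and let $\cN$ be closed in $\cO$. A locally Lipschitz vector field, defined on an open subset of $\cO$, is called \emph{tangent} if its local flow preserves $\cN$ in both time directions. By a theorem of Brezis \cite{brezis}, a field $Y$ is tangent if and only if
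$$\operatorname{dist}(\varphi+tY(\varphi),\cN)=o(t)\quad\text{as }t\to0$$
at each $\varphi\in\cN$ in its domain. At a given $\varphi$, this condition defines a closed set of vectors.

Let $\cT(\varphi)$ be the closure of the set of values at $\varphi$ of tangent fields. Applying the criterion to products and commutators of flows gives:
\begin{enumerate}[(T1)]
\item each $\cT(\varphi)$ is a closed linear subspace, and a locally Lipschitz field is tangent if and only if its value at each $\varphi\in\cN$ lies in $\cT(\varphi)$;
\item the bracket of two smooth tangent fields is tangent.
\end{enumerate}
Suppose that $\cN$ is the closure of the set reached from a point by steps $\varphi\mapsto\varphi+uY_j(\varphi)$, or by flows of the $Y_j$, without leaving $\cO$. Then the criterion shows that the $Y_j$ are tangent.

We shall also use analytic continuation in the following form. If an analytic curve has all its Taylor coefficients at one point in a closed subspace, then the whole curve lies in that subspace. To see this, pass to the quotient space.

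Now let $\cD$ be an ensemble and $\cE=C(\cD,\R^d)$. For $\varphi\in\cE$, set $\varphi_\mu=\varphi(\cdot,\mu)_\#\mu$. A mean-field vector field $f$ defines a locally Lipschitz field on $\cE$, still denoted by $f$, through
$$f(\varphi)(x,\mu)=f(\varphi(x,\mu),\varphi_\mu).$$
Its layers act by $\varphi\mapsto\varphi+uf(\varphi)$. The field $X_{A,V}$ is analytic on $\cE$, since it is built from integration and from products, exponentials and inverses in algebras of continuous functions. Likewise, the elements of $\fF$ define smooth fields on the open set where all the states $\varphi_\mu$ belong to $\cU_N$. By the chain rule, brackets are preserved.

\begin{proposition}\label{p:tangent}
Let $\cO\subset\cE$ be open, with $\varphi_\mu$ rich for all $\varphi\in\cO$ and all $\mu$. Let $b$ be as in Theorem \ref{t:control}. If $X_0$ and $X_{A,V}+b$ are tangent to $\cN$, then so is every mean-field vector field.
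\end{proposition}
\begin{proof}
We use only (T1) and (T2). Let $Y=X_{A,V}+b$ and $\varphi\in\cN$. The derivatives of $s\mapsto e^{-s}Y(e^s\varphi)$ at $0$ are the vectors $(\ad X_0)^kY(\varphi)$, which lie in $\cT(\varphi)$. By analytic continuation, $Y(\gamma\varphi)\in\cT(\varphi)$ for $\gamma>0$, and then for all real $\gamma$. Expanding at $\gamma=0$ with \eqref{e:taylor}, we see that $b$, $Vm$ and the $G_{1,l}$ are tangent.

The open sets $\cO_N=\{\varphi\in\cO\mid\varphi_\mu\in\cU_N\text{ for all }\mu\}$ cover $\cO$. The elements of $\fF$ which are tangent on $\cO_N$ form a Lie subalgebra. It is closed, because $f(\varphi)$ depends only on the values of $f$ on a compact set. By Theorem \ref{t:density}, it equals $\fF$.

In particular, all fields which are polynomial in $x$ and in the moments of $\mu$ are tangent. By the Stone--Weierstrass theorem, their values at $\varphi$ approximate $f(\varphi)$ for any mean-field vector field $f$. We conclude by (T1).
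\end{proof}

\begin{proof}[Proof of Theorem \ref{t:control}]
Let $\cO$ be the set of $\varphi\in\cE$ for which all the $\varphi_\mu$ are rich. Let $\cN$ be the closure in $\cO$ of the set reached from $\varphi_0$ by layers of $X_0$ and $X_{A,V}+b$, without leaving $\cO$. By Proposition \ref{p:tangent}, the flow of $f$ preserves $\cN$. Hence $\varphi_1\in\cN$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:strata}]
Take $\cD=\{(x^0_{h,i},\mu_h^0)\}$, so that $\cE$ is the finite-dimensional space of positions of all the atoms. Let $\cO$ be the open set where the clouds are rich, are pairwise distinct, and each have distinct atoms.

By Lemma \ref{l:rich}(a), at a point outside $\cO$ one of the following holds: two atoms coincide, two sums of pairs coincide, or a cloud lies in a hyperplane. These conditions define algebraic sets of codimension $d$, $d$ and $n_h-d$. All three are at least $2$, so $\cO$ is connected.

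By the orbit theorem \cite{AS04}, each orbit $\cN$ of \eqref{e:system} in $\cO$ is an immersed submanifold. Properties (T1) and (T2) hold for it, with $\cT(\varphi)=T_\varphi\cN$ and tangency understood pointwise. The proof of Proposition \ref{p:tangent} thus shows that all mean-field vector fields are tangent to $\cN$. Such fields take arbitrary values at finitely many distinct pairs $(x,\mu)$. So every orbit is open, and $\cO$ is a single orbit.
\end{proof}

\section{Proof of Theorem \ref{t:universal}}\label{s:universal}
We write $A=A_1$, $V=V_1$, $X=X_1$, and we keep the notation of Section \ref{s:control}.

\subsection{The prompt and the limit system}
For $W\in\{0,V\}$, define
$$M_0=V_2,\qquad M_{k+1}=VM_k-M_kW.$$
In both cases, the vectors $M_k\sigma$ span $\R^d$ for generic $\sigma$. If $W=0$, this is because $V_2\sigma$ has no zero coordinate in the eigenbasis. If $W=V$, the complex span of the $M_k$ contains all the $E_{ij}$, $i\neq j$, by Definition \ref{d:regular}.

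Fix $\sigma_0$ with both spanning properties, such that $\la A\sigma_0,\sigma_0\ra\neq0$ and such that $A^\top\sigma_0$ and $A_2^\top\sigma_0$ are independent. From now on, $W=V$ if $\la A\sigma_0,\sigma_0\ra>0$, and $W=0$ otherwise.

Let $\mathbb B$ be the closed unit ball of $\R^{d_2}$. Choose a simplex whose interior contains $\Omega\times\mathbb B$, and whose edges $e$ all satisfy the generic conditions
\begin{equation}\label{e:edges}
e_i\neq0\ \text{ and }\ z_i(e)\neq0\ \text{ for all }i,\qquad\la Ae,e\ra\neq0,\qquad\la AV_2\sigma_0,e\ra\neq0.
\end{equation}
Translate it, by a vector $x_*$, into the nonempty open convex cone
\begin{equation}\label{e:cone}
\{x\mid\la Ax,\sigma_0\ra<0<\la A_2x,\sigma_0\ra\}.
\end{equation}
Let $p_0,\dots,p_d$ be the vertices of the translated simplex, numbered so that $p_0$ is the unique maximizer of $\la AV_2\sigma_0,\cdot\ra$. Let $U$ be an open neighborhood of $x_*+\Omega\times\mathbb B$ whose closure lies in the interior of this simplex.

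We call $\rho\sigma_0$ the \emph{sink}. Let $K$ be the compact set of contexts $\nu$ obtained from the $\mu^{\alpha,\rho}$, $\alpha\in I$, by deleting the sink and normalizing. It does not depend on $\rho$, and $(\mu,\alpha)$ is a continuous function of $\nu$. We set
$$\cD=\bigl(\iota(\Omega)\cup\{p_0,\dots,p_d\}\bigr)\times K,\qquad\cE=C(\cD,\R^d),\qquad v_j=\varphi(p_j,\nu).$$
Note that the vertices $v_j$ depend on the context.

Let $\cO\subset\cE\times\R^d$ be the open set of pairs $(\varphi,\sigma)$ such that, for all $\nu\in K$,
$$\varphi(\iota(\Omega),\nu)\subset U,\qquad|v_j-p_j|<\eta\ \text{ for all }j,\qquad|\sigma-\sigma_0|<\eta.$$
We take $\eta$ so small that the open conditions imposed on $(p_j,\sigma_0)$, above and in Section \ref{s:dilation}, hold uniformly for $(v_j,\sigma)$. By Lemma \ref{l:rich}(b), all the contexts $\varphi_\nu$ are then rich. On $\cO$ we consider the fields
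\begin{equation}\label{e:limit}
Y_1(\varphi,\sigma)=\bigl(X(\varphi),W\sigma\bigr),\qquad Y_2(\varphi,\sigma)=(V_2\sigma,0).
\end{equation}

\begin{lemma}\label{l:sink}
Put the sink back, with its weight $\alpha$, at the position $\rho\sigma(\nu)$, where $\sigma\in C(K,\R^d)$. In the variables $(\varphi,\sigma)$, the fields $X_1$ and $\rho^{-1}X_2$ converge to $Y_1$ and $Y_2$ as $\rho\to\infty$. The convergence is uniform on a neighborhood, in $\cE\times C(K,\R^d)$, of each point of $\cO$.
\end{lemma}
\begin{proof}
Let $x$ be a token other than the sink. Under head $j$ it gives the sink the score $\rho\la A_jx,\sigma\ra$, and its other scores are bounded. By \eqref{e:cone}, up to exponentially small errors, it ignores the sink under the first head and attends only to the sink under the second. This gives the first components in \eqref{e:limit}.

Under the first head, the sink gives itself the score $\rho^2\la A\sigma,\sigma\ra$, and its other scores are $O(\rho)$. Its velocity is therefore $\rho W\sigma+O(1)$. Under $\rho^{-1}X_2$, its velocity is $O(1)$. Dividing by $\rho$ gives the second components.
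\end{proof}

Let $\cN$ be the closure in $\cO$ of the set reached from $(\mathrm{Id},\sigma_0)$ by layers of $Y_1,Y_2$, without leaving $\cO$. We identify $\cE$ with $\cE\times\{0\}$. Our aim is to show that $X_0$, $X$ and the constant fields are tangent to $\cN$.

\subsection{Recovering the translations}
For $a\in\R^d$, set $X^a(x,\nu)=V\nabla\Lambda_\nu(Ax+a)$. Then $X(\varphi+c)=X^{Ac}(\varphi)+Vc$ for every constant vector $c$.

Fix $(\varphi,\sigma)\in\cN$, write $\cT=\cT(\varphi,\sigma)$, and consider the analytic curve $g(t)=X^{tAV_2\sigma}(\varphi)$. For $k\geq2$,
$$g^{(k)}(0)=(\ad Y_2)^kY_1(\varphi,\sigma)\in\cT.$$
So $g$ is affine modulo $\cT$. It is also bounded, hence constant modulo $\cT$. As $t\to+\infty$, the attention concentrates on $v_0$, and $g(t)\to Vv_0$ in $\cE$. By (T1), the fields
\begin{equation}\label{e:Z}
X-Vv_0\qquad\text{and}\qquad Z=(Vv_0,W\sigma)
\end{equation}
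are tangent.

Since $[(M\sigma,0),Z]=((VM-MW)\sigma,0)$, all the fields $(M_k\sigma,0)$ are tangent. At each point their values span the constants. By (T1), every constant field $c$ is tangent.

The iterated brackets of $c$ with $Y_1$ are the derivatives of $t\mapsto X(\varphi+tc)$ at $0$. By analytic continuation, $X^a(\varphi)-X(\varphi)\in\cT$ for all $a$. Differentiating in $a$, we conclude that the fields
\begin{equation}\label{e:hess}
V\nabla^2\Lambda_\nu(Ax+a)\,n,\qquad a,n\in\R^d,
\end{equation}
are tangent.

\subsection{Recovering the dilation}\label{s:dilation}
We now use case (B) of Section \ref{s:density}, with the states $(v_0,\dots,v_d)$ whose shapes are allowed in $\cO$. Each $f\in\fF$ defines a smooth field on $\cO$, with zero $\sigma$-component, and brackets are preserved. Let $\fS$ be the set of those which are tangent. It is a closed Lie subalgebra which contains the constants. Since $m=v_0$, bracketing with $Z$ shows that $\fS$ is stable under $\ad(Vm)$.

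Fix an edge $e=v_k-v_j$. Choose $a$ so that $\la a,\cdot\ra$ is maximal on the initial simplex exactly along $[p_j,p_k]$, and let $n$ be a small positive multiple of $p_k-p_j$. For small $\eta$, there is $\delta>0$ such that, throughout $\cO$:
\begin{itemize}
\item $\la n,e\ra\geq\delta$ and $|\la a,e\ra|\leq\frac12\la n,e\ra$;
\item for $|s|\leq1$, the values of $\la a+sn,\cdot\ra$ at $v_j$ and $v_k$ exceed its values at all other tokens by at least $\delta$.
\end{itemize}
Let $\theta(\zeta)=\exp(\zeta)/(1+\exp\zeta)^2$, an even probability density with exponential tails. The two vertices have the same weight. Hence, for fixed $\varphi$, as $t\to+\infty$,
$$
\nabla^2\Lambda_{\varphi_\nu}\bigl(Ax+t(a+sn)\bigr)=\theta(\zeta)\,ee^\top+O(\exp(-\delta t)),\qquad\zeta=\la Ax+t(a+sn),e\ra.
$$
Here $x$ stands for the position of the token under $\varphi$, and the estimate is uniform on $\cD$ and in $|s|\leq1$. Changing variables from $s$ to $\zeta$, we get for each $l\geq0$
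\begin{multline*}
\int_{-1}^1(-ts)^l\,V\nabla^2\Lambda_{\varphi_\nu}\bigl(Ax+t(a+sn)\bigr)\,n\;t\,ds\\
=Ve\int_\R\Bigl(\frac{\la Ax+ta,e\ra-\zeta}{\la n,e\ra}\Bigr)^l\theta(\zeta)\,d\zeta+o(1).
\end{multline*}
At a point of $\cN$, the left-hand side lies in $\cT$ by \eqref{e:hess}. The main term on the right is a polynomial in $t$ with coefficients in $\cE$. It tends to zero modulo $\cT$, so all its coefficients lie in $\cT$. Setting $\hat e=e/\la n,e\ra$ and taking the constant coefficient, we obtain
$$
H_l=Ve\int_\R\Bigl(\la Ax,\hat e\ra-\frac{\zeta}{\la n,e\ra}\Bigr)^l\theta(\zeta)\,d\zeta\in\fS.
$$

We have $\partial_cH_l=l\la Ac,\hat e\ra H_{l-1}$. Thus $p(\hat e)H_2\in\fS$ for every polynomial $p$. Moreover $H_2-\la Ax,\hat e\ra^2Ve\in\cR\otimes\R^d$. We are therefore in the setting of Section \ref{s:affine}, with the family $\mathcal G$ of all the fields $p(\hat e)\la Ax,\hat e\ra^2Ve$, for all edges $e$. Since $\la n,\hat e\ra=1$, the space $\cS$ is spanned by the matrices
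$$p(\hat e)\,S^e,\qquad S^e=Ve\,\hat e^\top A,$$
where $p$ is an arbitrary polynomial. We check the three conditions of Proposition \ref{p:affine}.

Condition (i) holds because the matrices $ee^\top$ span $\Sym$.

For (ii), note that $S^e_{ij}=\lambda_ie_iz_j(\hat e)$ never vanishes, by \eqref{e:edges}. Let $\omega,\omega'$ be distinct shapes. If some $\hat e$ distinguishes them, take $p(\hat e)S^e_{12}E_{12}$, which lies in $\fl$ by \eqref{e:roots}, with a suitable $p$. Otherwise, some edge $e$ is multiplied by a positive factor $r\neq1$ from $\omega$ to $\omega'$. Then $\gamma=S^e_{12}S^e_{21}$ is multiplied by $r^2$, and
$$\gamma\,S^e_{12}E_{12}=\tfrac12\bigl[[S^e_{12}E_{12},S^e_{21}E_{21}],S^e_{12}E_{12}\bigr]\in\fl.$$
In this case take $(\gamma-\gamma(\omega))S^e_{12}E_{12}$. In both cases, pass to the real or the imaginary part.

For (iii), the relation $p(\hat e)\cdot S^e-1\cdot\bigl(p(\hat e)S^e\bigr)=0$ shows that $D_{S^e}\bigl(p(\hat e)\bigr)\in\fc$. Now $D_{S^e}e=\la\hat e,Ae\ra Ve$. By \eqref{e:edges}, and because the $\lambda_i$ are distinct, this vector is never a multiple of $e$. So $D_{S^e}\hat e$ never vanishes, and linear polynomials $p$ give (iii).

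By Proposition \ref{p:affine}, the fields $X_0$ and $Vv_0$ are tangent. By \eqref{e:Z}, so is $X$.

\subsection{End of the proof}
The flows of $X_0$, of $X$ and of the constant fields do not move $\sigma$. They therefore preserve the slice $\cN_0=\{\varphi\mid(\varphi,\sigma_0)\in\cN\}$. Since $V$ has distinct eigenvalues, there is a vector $b$ as in Theorem \ref{t:control}. By Proposition \ref{p:tangent}, every mean-field vector field is tangent to $\cN_0$.

By the Stone--Weierstrass theorem, we may assume that $F(x,\mu)=P\bigl(x,(\int y^\beta d\mu)_\beta\bigr)$ for a polynomial $P$ in $x$ and finitely many moments, still with $|F|\leq1$. Let $\chi\geq0$ be a Lipschitz function equal to $1$ on $x_*+\Omega\times\mathbb B$ and to $0$ at each $p_j$. Let $c_0>0$ be a lower bound for $\nu(\iota(\Omega))$ on $K$. Let $\pi'(z)$ consist of the first $d_1$ coordinates of $z-x_*$. Then
$$
f(z,\nu)=\chi(z)\left(0,\ P\Bigl(\pi'(z),\Bigl(\frac{\int\chi(y)\,\pi'(y)^\beta\,d\nu(y)}{\max(c_0,\int\chi\,d\nu)}\Bigr)_\beta\Bigr)\right)
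$$
is a mean-field vector field. Its flow on $\cD$ is given by
$$\varphi_t(p_j,\nu)=p_j,\qquad\varphi_t(\iota(x),\nu)=x_*+\bigl(x,\,tF(x,\mu)\bigr),\qquad0\leq t\leq1.$$
The path $(\varphi_t,\sigma_0)$ stays in $\cO$. Hence $\varphi_1\in\cN_0$.

So some finite sequence of layers of $Y_1,Y_2$, with all intermediate states in $\cO$, ends within $\varepsilon/2$ of $\varphi_1$. Replace each step $uY_1$ by $uX_1$, and each step $uY_2$ by $(u/\rho)X_2$. This defines a network $\Phi$ over $\{X_1,X_2\}$. By Lemma \ref{l:sink} and induction on the number of layers, for all large $\rho$ we have
$$\bigl|\Phi(\iota(x),\mu^{\alpha,\rho})-\varphi_1(\iota(x),\nu)\bigr|<\varepsilon\qquad\text{for all }x,\mu,\alpha.$$
When layers are replaced by flows, Gr\"onwall's inequality replaces the induction. Applying $\pi$ finishes the proof. \qed

\end{document}
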